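\documentclass[12pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\M{\mathbf{M}}
\newcommand\BD{\underline{\mathtt{BD}}}
\newcommand\ep{\varepsilon}

\begin{document}

\title{A short proof of the uncountable ergodic Roth theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the ergodic Roth theorem for two
commuting actions of an arbitrary discrete amenable group on an arbitrary
probability algebra, a result of Durcik, Greenfeld, Iseli, Jamneshan and Madrid.
Both the existence and the positivity of the limit are derived from a single
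identity for the weak limit of the ergodic averages. No structure theory is used.
The proof also gives an explicit lower bound for the limit that depends only on
the measure of the set. As a result, the uniform syndeticity theorem of the same
authors holds without the hypothesis of uniform amenability.
\end{abstract}

\maketitle

\section{Introduction}

Roth \cite{roth} showed that a set of integers of positive upper density contains
a three term arithmetic progression, and Szemer\'edi \cite{szemeredi} obtained
progressions of every length. Furstenberg \cite{furstenberg} recast these results
as recurrence theorems. In this form, Roth's theorem says that the averages of
$\mu(E\cap T^nE\cap T^{2n}E)$ have a positive limit whenever $T$ is an invertible
measure-preserving transformation and $\mu(E)>0$. For two commuting
transformations, recurrence is due to Furstenberg and Katznelson \cite{fk} and
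convergence to Conze and Lesigne \cite{cl}. The combinatorial counterpart is the
corners theorem of Ajtai and Szemer\'edi \cite{as}.

Bergelson, McCutcheon and Zhang \cite{bmz} extended convergence and recurrence to
two commuting actions of a countable amenable group, by analyzing compact
extensions of an invariant factor. Chu and Zorin-Kranich \cite{czk} studied the
same averages by means of sated extensions, and Austin \cite{austin} used sated
extensions to treat any finite number of actions. Zorin-Kranich \cite{zk} proved
convergence with no countability assumption, following the method of Walsh
\cite{walsh}.

Durcik, Greenfeld, Iseli, Jamneshan and Madrid \cite{dgijm} then obtained the
ergodic Roth theorem for all discrete amenable groups and all probability
algebras. They quote \cite{zk} for the existence of the limit. For positivity they
carry the argument of \cite{bmz} over to the inseparable setting, using canonical
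models, disintegration, conditional Kronecker factors and a conditional
Heine--Borel lemma. Jamneshan and Pan \cite{jp} later gave a second proof, valid
for any number of actions, by adapting \cite{austin}.

Each of these proofs of recurrence first locates a structured factor of the
system, or of an extension of it, and then proves recurrence on that factor. The
purpose of this paper is to show that for two actions this step can be omitted.
Our proof uses no factors, conditional expectations, disintegrations or van der
Corput estimates, and it quotes no convergence, recurrence or removal theorem.
Countability plays no role in it.

\subsection{Results}

A \emph{probability algebra} $(X,\mu)$ is a $\sigma$-complete Boolean algebra $X$
with a countably additive probability measure $\mu$ that vanishes only at $0$.
Let $\Gamma$ be a discrete group. As in \cite{dgijm}, an \emph{abstract Roth
$\Gamma$-dynamical system} $(X,\mu,T,S)$ consists of a probability algebra and two
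homomorphisms $T,S$ from $\Gamma$ to its group of measure-preserving
automorphisms, such that $T^aS^b=S^bT^a$ for all $a,b\in\Gamma$.

A net $(\Phi_\alpha)_{\alpha\in A}$ of non-empty finite subsets of $\Gamma$ is a
\emph{left F\o lner net} if $|a\Phi_\alpha\Delta\Phi_\alpha|/|\Phi_\alpha|\to0$
for each $a\in\Gamma$. The group is \emph{amenable} if such a net exists. Right
F\o lner nets are defined with $\Phi_\alpha a$ in place of $a\Phi_\alpha$.

\begin{theorem}[{\cite[Theorem 1.1]{dgijm}}]\label{thm-roth}
Let $\Gamma$ be a discrete amenable group, $(X,\mu,T,S)$ an abstract Roth
$\Gamma$-dynamical system, and $E\in X$. Then the limit
\begin{equation}\label{eq-limit}
L=\lim_{\alpha\in A}\frac1{|\Phi_\alpha|}\sum_{\gamma\in\Phi_\alpha}
\mu(E\wedge T^\gamma E\wedge S^\gamma T^\gamma E)
\end{equation}
exists and has the same value for all left and all right F\o lner nets
$(\Phi_\alpha)_{\alpha\in A}$. If $\mu(E)>0$, then $L>0$.
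\end{theorem}

Since both kinds of nets are covered, the theorem also holds for antihomomorphic
actions, as one sees by passing to the opposite group.

A set $\Theta\subset\Gamma$ is \emph{(left) syndetic} if $F\Theta=\Gamma$ for some
finite $F\subset\Gamma$.

\begin{corollary}[{\cite[Corollary 1.2]{dgijm}}]\label{cor-syndetic}
In the setting of Theorem \ref{thm-roth}, for each $0<\delta<L$ the set
\[
\Theta_\delta=\{\gamma\in\Gamma:
\mu(E\wedge T^\gamma E\wedge S^\gamma T^\gamma E)>\delta\}
\]
is syndetic.
\end{corollary}

\subsection*{Applications}

A \emph{mean} on $\Gamma$ is a positive linear functional $m$ on
$\ell^\infty(\Gamma)$ with $m(1)=1$. We write $m_\gamma\,\phi(\gamma)$ for
$m(\phi)$, and call $m$ \emph{invariant} if
$m_\gamma\,\phi(a\gamma)=m_\gamma\,\phi(\gamma)$ for all $a$ and $\phi$. The usual
correspondence argument recovers the combinatorial application of \cite{dgijm}.

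\begin{theorem}[{\cite[Theorem 1.3]{dgijm}}]\label{thm-triangles}
Let $\Gamma$ be a discrete amenable group, and let
$\Lambda\subset\Gamma\times\Gamma$ satisfy $m(1_\Lambda)>0$ for some invariant
mean $m$ on $\Gamma\times\Gamma$. Then those $\gamma$ for which $\Lambda$ contains
a triple $(\theta,\zeta)$, $(\gamma\theta,\zeta)$, $(\gamma\theta,\gamma\zeta)$
form a syndetic set.
\end{theorem}

Our proof of Theorem \ref{thm-roth} is also quantitative. The \emph{lower Banach
density} $\BD_\Gamma(\Theta)$ is the infimum of $m(1_\Theta)$ over all invariant
means $m$ on $\Gamma$.

\begin{theorem}\label{thm-uniform}
For $0<\ep\le1$, put
\[
J=\lceil4/\ep^2\rceil,\qquad k_0=1,\qquad k_{j+1}=k_j+J^2\,2^{k_j},\qquad
\delta=\frac{\ep^2}{4k_J}.
\]
In the setting of Theorem \ref{thm-roth}, if $\mu(E)\ge\ep$, then $L\ge2\delta$
and $\BD_\Gamma(\Theta_\delta)>\delta$.
\end{theorem}

The corresponding result of \cite{dgijm} is proved with ultraproducts. It applies
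to a uniformly amenable set of groups, and its constants are not explicit and may
depend on that set. Under the same hypothesis, Jamneshan and Pan \cite{jp} bound
the number of translates of the return set needed to cover $\Gamma$. Theorem
\ref{thm-uniform} applies to all amenable groups, but it does not bound that
number.

\subsection{Proof methods}

Let $f=1_E$ and $R^\gamma=S^\gamma T^\gamma$. Let $D$ be the weak average of the
functions $T^\gamma f\cdot R^\gamma f$ with respect to an invariant mean $m$. A
change of variable gives
\[
R^bD=m_\gamma\,(S^bT^\gamma f\cdot R^\gamma f),
\]
and we use this identity twice.

First, it shows that $b\mapsto\langle D,T^bf\cdot R^bf\rangle$ is a matrix
coefficient of an orthogonal representation. All invariant means agree on such a
function. It follows at once that $D$ does not depend on $m$, so the limit exists
and equals $\int fD\,d\mu$.

Second, it shows that the zero set of $R^bD$ can be approximately recognized from
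a bounded number of samples $\gamma_1,\dots,\gamma_k$. We color each $b$ by the
values of $S^bT^{\gamma_1}f,\dots,S^bT^{\gamma_k}f$ at a given point. By the
Cauchy--Schwarz inequality, there are many pairs $b,b'$ of equal color for which
$S^{b'}T^bf\cdot R^bf=1$. If $L=0$, then $D$ vanishes on $E$, so $R^bD=0$ for
these pairs. As the colors agree, $R^{b'}D=0$ for most of them too. Applying
$R^{b'^{-1}}$, we find that $T^\gamma f\cdot R^\gamma f$ has positive average on
$\{D=0\}$, which contradicts the definition of $D$.

Several ideas here come from earlier work. The identity is a form of the
reducibility property introduced by Walsh \cite{walsh}, and our first use of it is
closest to Austin's version of Walsh's argument \cite{austin-walsh}. Replacing a
given function by a weak limit of averages, or dual function, is a device of
Peluse and Prendiville \cite{pp} and Frantzikinakis \cite{fra}. Dual functions
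are approximated by sampling in Tao \cite{tao-quant}. Coloring vertices by their
adjacency to a few random vertices is the approach to regularity of Ishigami
\cite{ishigami}; see also \cite{tao-corr}. The search for two elements of equal
color parallels the pigeonhole step in \cite{bmz}, and the combinatorial model for
the argument is the derivation of the corners theorem from triangle removal
\cite{rs,solymosi}. What we add is the way these ideas are combined. We approximate
only the zero set of one function, and this makes a decomposition into structured
and uniform parts unnecessary.

\subsection{Organization of the paper}

Section \ref{sec-setup} contains the setup and two standard lemmas, with proofs.
Theorem \ref{thm-roth} is proved in Sections \ref{sec-existence} and
\ref{sec-positivity}, and Corollary \ref{cor-syndetic} and Theorem
\ref{thm-triangles} in Section \ref{sec-triangles}. Theorem \ref{thm-uniform} is
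proved in Section \ref{sec-uniform}.

\subsection{Notation and conventions}

All functions and Hilbert spaces are real. For a finite non-empty set $B$ we write
$\E_{b\in B}$ for $|B|^{-1}\sum_{b\in B}$. Operators are applied before products
are taken, so $T^af\cdot g$ means $(T^af)g$. Relations between measurable functions
hold almost everywhere.

\section{Probability algebras and invariant means}\label{sec-setup}

Every probability algebra $(X,\mu)$ is isomorphic to the algebra of measurable
sets modulo null sets of some probability space \cite[321J]{fremlin}. We fix such
a space and write $L^2$ and $L^\infty$ for its function spaces. A
measure-preserving automorphism $U$ of $X$ acts on simple functions by
$U1_F=1_{UF}$. This action extends to an orthogonal operator on $L^2$ that
preserves integrals and order, and restricts to an algebra automorphism of
$L^\infty$. We do not need $U$ to be induced by a map of points. Each pointwise
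statement below involves only finitely many functions at a time.

From now on $\Gamma$ is a discrete amenable group.

\begin{lemma}\label{lem-folner}
There is an invariant mean on $\Gamma$. If $\phi\in\ell^\infty(\Gamma)$ has the
same value $\lambda$ under all invariant means, then for every left F\o lner net,
\[
\E_{\gamma\in\Phi_\alpha}\phi(\gamma)\to\lambda
\qquad\text{and}\qquad
\E_{\gamma,\gamma'\in\Phi_\alpha}\phi(\gamma\gamma'^{-1})\to\lambda.
\]
\end{lemma}

\begin{proof}
Either average defines a net of means $m_\alpha$. Replacing
$\psi\in\ell^\infty(\Gamma)$ by $\psi(a\,\cdot)$ changes $m_\alpha(\psi)$ by at
most $\|\psi\|_\infty|a\Phi_\alpha\Delta\Phi_\alpha|/|\Phi_\alpha|$. Hence every
weak* cluster point of $(m_\alpha)$ is an invariant mean. By the Banach--Alaoglu
theorem every subnet has a cluster point, and both claims follow.
\end{proof}

Given a mean $m$ and a bounded family $(u_\gamma)_{\gamma\in\Gamma}$ in a Hilbert
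space, let $m_\gamma u_\gamma$ be the vector determined by
\[
\langle m_\gamma u_\gamma,v\rangle=m_\gamma\langle u_\gamma,v\rangle
\qquad\text{for all }v.
\]
This operation commutes with bounded linear operators. If $m$ is invariant, then
$m_\gamma u_{a\gamma}=m_\gamma u_\gamma$ for all $a\in\Gamma$.

\begin{lemma}[Weak mean ergodic theorem]\label{lem-ergodic}
Let $U$ be an orthogonal representation of $\Gamma$ on a Hilbert space, and let
$P$ be the orthogonal projection onto the invariant vectors. Then
$m_\gamma U^\gamma v=Pv$ for every vector $v$ and every invariant mean $m$.
\end{lemma}

\begin{proof}
The vector $m_\gamma U^\gamma v$ is invariant because $m$ is. It has the same
inner product as $v$ with each invariant vector.
\end{proof}

\section{The ergodic Roth theorem, and an application}

Fix $(X,\mu,T,S)$ and $E\in X$, and let $f=1_E$. Since $T$ and $S$ commute,
$R^\gamma=S^\gamma T^\gamma$ defines a third action of $\Gamma$. For
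$h\in L^\infty$ put
\[
c_h(\gamma)=\int h\cdot T^\gamma f\cdot R^\gamma f\,d\mu .
\]
The summand in \eqref{eq-limit} is $c_f(\gamma)$.

\subsection{Existence of the limit}\label{sec-existence}

For an invariant mean $m$, define
\[
D_m=m_\gamma\,(T^\gamma f\cdot R^\gamma f)\in L^2 .
\]
Testing against non-negative functions shows that $0\le D_m\le1$. For
$b\in\Gamma$ we have
$R^b(T^\gamma f\cdot R^\gamma f)=S^bT^{b\gamma}f\cdot R^{b\gamma}f$, so the
invariance of $m$ gives
\begin{equation}\label{eq-key}
R^bD_m=m_\gamma\,(S^bT^\gamma f\cdot R^\gamma f).
\end{equation}

\begin{proposition}\label{prop-unique}
The function $D_m$ does not depend on the invariant mean $m$.
\end{proposition}

\begin{proof}
Fix $m$. On bounded families $u=(u_\gamma)_{\gamma\in\Gamma}$ in $L^2$, consider
the semi-inner product $[u,v]=m_\gamma\langle u_\gamma,v_\gamma\rangle$. Let
$\mathcal H$ be the Hilbert space obtained by dividing out the null vectors and
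completing. Letting $S$ act on each term of a family gives an orthogonal
representation on $\mathcal H$. Let $P$ be the projection onto its invariant
vectors.

Take $u_\gamma=f\cdot T^\gamma f$ and $v_\gamma=f\cdot R^\gamma f$. By
\eqref{eq-key} with $b^{-1}$ in place of $b$,
\begin{align*}
\langle D_m,\,T^bf\cdot R^bf\rangle
&=\langle R^{b^{-1}}D_m,\,S^{b^{-1}}f\cdot f\rangle\\
&=m_\gamma\int S^{b^{-1}}(f\cdot T^\gamma f)\cdot f\cdot R^\gamma f\,d\mu
=[u,S^bv].
\end{align*}
Apply any invariant mean $m'$ in the variable $b$. By Lemma \ref{lem-ergodic},
$\langle D_m,D_{m'}\rangle=[u,Pv]$. The right-hand side does not involve $m'$, and
therefore $\langle D_m,D_m-D_{m'}\rangle=0$. Exchanging $m$ and $m'$ and adding
the two equations, we get $\|D_m-D_{m'}\|_2^2=0$.
\end{proof}

We write $D$ for this function. For each $h\in L^\infty$, all invariant means take
the value $\int hD\,d\mu$ on $c_h$. By Lemma \ref{lem-folner}, along every left
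F\o lner net,
\begin{equation}\label{eq-conv}
\E_{\gamma\in\Phi_\alpha}c_h(\gamma)\to\int hD\,d\mu,
\qquad
\E_{\gamma,\gamma'\in\Phi_\alpha}c_h(\gamma\gamma'^{-1})\to\int hD\,d\mu .
\end{equation}
In particular, the limit \eqref{eq-limit} exists along all left F\o lner nets and
equals
\[
L=\int fD\,d\mu .
\]

For right F\o lner nets, let $\tilde c_f$ and $\tilde L$ denote $c_f$ and $L$ for
the system with $T$ and $S$ exchanged. Applying $R^\gamma$ inside the integral
shows that $c_f(\gamma^{-1})=\tilde c_f(\gamma)$. Inversion turns right F\o lner
nets into left ones, so the averages of $c_f$ along any right F\o lner net tend to
$\tilde L$. Finally, $c_f(\gamma\gamma'^{-1})=\tilde c_f(\gamma'\gamma^{-1})$, so
the second limit in \eqref{eq-conv}, used for both systems, gives $\tilde L=L$.

\subsection{Positivity of the limit}\label{sec-positivity}

Put $I_k=\int(1-D)^k\,d\mu$. This is a non-increasing sequence in $[0,1]$.

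\begin{proposition}\label{prop-main}
For all integers $k,l\ge1$,
\begin{equation}\label{eq-main}
\mu(E)^2\le kL+(I_k-I_{k+l})+(2^k/l)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Fix an invariant mean $m$ and a finite non-empty set $B\subset\Gamma$. The
variables $b,b'$ range over $B$.

\medskip\noindent
\emph{Step 1: the coloring.}
For $\gamma_1,\dots,\gamma_k\in\Gamma$, define the functions
\begin{gather*}
\chi_b=(S^bT^{\gamma_1}f,\dots,S^bT^{\gamma_k}f),\qquad
N_b=\prod_{i=1}^k(1-S^bT^{\gamma_i}f\cdot R^{\gamma_i}f),\\
w=w_{b,b'}=\frac{1_{\{\chi_b=\chi_{b'}\}}}{\E_{a\in B}1_{\{\chi_a=\chi_b\}}}.
\end{gather*}
Their dependence on $\gamma_1,\dots,\gamma_k$ is suppressed in the notation. The
function $N_b$ takes values in $\{0,1\}$, and $N_b=N_{b'}$ wherever $w\ne0$.

At each point, the colors $\chi_b\in\{0,1\}^k$ divide $B$ into at most $2^k$
classes. The weight $w$ equals $|B|/|C|$ if $b$ and $b'$ lie in the same class
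$C$, and is $0$ if they lie in different classes. Hence
\begin{equation}\label{eq-w}
\E_b\,w=\E_{b'}\,w=1,\qquad \E_{b,b'}\,w^2=\#\{\text{classes}\}\le2^k.
\end{equation}
Moreover, for any real numbers $(t_b)_{b\in B}$, the Cauchy--Schwarz inequality
gives
\begin{equation}\label{eq-cs}
\E_{b,b'}\,w\,t_bt_{b'}=\sum_C\frac{|C|}{|B|}(\E_{b\in C}\,t_b)^2\ge(\E_b\,t_b)^2.
\end{equation}

For a bounded family $F$ in $L^\infty$ indexed by
$b,b',\gamma_1,\dots,\gamma_k$, set
\[
\M(F)=\E_{b,b'}\,m_{\gamma_1}\cdots m_{\gamma_k}\int F\,d\mu .
\]
This is a positive linear functional, so it obeys the Cauchy--Schwarz inequality.
The finite averages over $b$ and $b'$ can be moved inside the integral. The means
will always be kept in the order shown. Using \eqref{eq-key} for
$\gamma_k,\dots,\gamma_1$ in turn, we obtain, for each $b$ and each
$g\in L^\infty$,
\begin{equation}\label{eq-sample}
m_{\gamma_1}\cdots m_{\gamma_k}\int R^bg\cdot N_b\,d\mu
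=\int R^bg\cdot(1-R^bD)^k\,d\mu=\int g\,(1-D)^k\,d\mu .
\end{equation}

\medskip\noindent
\emph{Step 2: a lower bound.}
By \eqref{eq-cs} with $t_b=S^bf$,
\[
\M(w\cdot S^bf\cdot S^{b'}f)\ge\int(\E_b\,S^bf)^2\,d\mu\ge\mu(E)^2 .
\]
For fixed $b,b'$, we apply $T^b$ to the integrand on the left, which does not
change its integral. The product $S^bf\cdot S^{b'}f$ becomes
\[
Q=R^bf\cdot S^{b'}T^bf .
\]
The weight $w_{b,b'}$ is a fixed polynomial in the indicator functions
$S^aT^{\gamma_i}f$, where $a\in B$ and $1\le i\le k$, as is any function of
finitely many $\{0,1\}$-valued variables. Since
$T^bS^aT^{\gamma_i}f=S^aT^{b\gamma_i}f$, the effect of $T^b$ on the weight is to
replace each $\gamma_i$ by $b\gamma_i$. By invariance, this substitution does not
affect the iterated mean. Thus
\begin{equation}\label{eq-lower}
\mu(E)^2\le\M(wQ).
\end{equation}

\medskip\noindent
\emph{Step 3: an upper bound.}
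Let $h=(1-D)^l$, so that $0\le h\le1$. Wherever $w\neq0$ we have $N_b=N_{b'}$, and
so
\[
1=(1-N_b)+N_{b'}\cdot R^{b'}(1-h)+N_{b'}\cdot R^{b'}h .
\]
Multiplying by $wQ$ and using $0\le Q\le R^bf\le1$ gives
\begin{equation}\label{eq-split}
wQ\le w\cdot R^bf\cdot(1-N_b)+w\cdot R^{b'}(1-h)\cdot N_{b'}+w\cdot R^{b'}h\cdot Q .
\end{equation}
In the first term only $w$ depends on $b'$, and in the second only $w$ depends on
$b$. So in both terms $w$ averages out by \eqref{eq-w}, and \eqref{eq-sample}
yields
\begin{align*}
\M\big(w\cdot R^bf\cdot(1-N_b)\big)&=\int f\,\big(1-(1-D)^k\big)\,d\mu
\le k\int fD\,d\mu=kL,\\
\M\big(w\cdot R^{b'}(1-h)\cdot N_{b'}\big)&=\int(1-h)(1-D)^k\,d\mu=I_k-I_{k+l}.
\end{align*}
For the third term, applying $R^{b'^{-1}}$ shows that
\[
\int R^{b'}h\cdot Q\,d\mu
=\int h\cdot R^{b'^{-1}b}f\cdot T^{b'^{-1}b}f\,d\mu=c_h(b'^{-1}b).
\]
Since $0\le R^{b'}h\cdot Q\le1$, the Cauchy--Schwarz inequality and \eqref{eq-w}
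give
\[
\M(w\cdot R^{b'}h\cdot Q)^2\le\M(w^2)\,\M(R^{b'}h\cdot Q)
\le2^k\,\E_{b,b'}\,c_h(b'^{-1}b).
\]
Together with \eqref{eq-lower} and \eqref{eq-split}, these estimates show that
\[
\mu(E)^2\le kL+(I_k-I_{k+l})+\big(2^k\,\E_{b,b'\in B}\,c_h(b'^{-1}b)\big)^{1/2}
\]
for every finite non-empty $B\subset\Gamma$. Now take $B=\Phi_\alpha^{-1}$, where
$(\Phi_\alpha)$ is a left F\o lner net. By \eqref{eq-conv}, the last average tends
to $\int D(1-D)^l\,d\mu$. This is at most $1/l$, because
$x(1-x)^l\le xe^{-lx}\le1/l$ for $0\le x\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-roth}]
In view of Section \ref{sec-existence}, only positivity remains. Suppose that
$L=0$, and let $I_\infty=\lim_kI_k$. Letting $l\to\infty$ in \eqref{eq-main} gives
$\mu(E)^2\le I_k-I_\infty$ for every $k$. Letting $k\to\infty$ gives $\mu(E)=0$.
\end{proof}

\subsection{Syndeticity and triangular patterns in $\Gamma\times\Gamma$}
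\label{sec-triangles}

The two deductions in this section are standard; compare \cite{bmz,dgijm}.

\begin{proof}[Proof of Corollary \ref{cor-syndetic}]
Let $(\Phi_\alpha)$ be a left F\o lner net. If $\Theta_\delta$ is not syndetic,
choose $a_\alpha\in\Gamma\setminus\Phi_\alpha^{-1}\Theta_\delta$ for each
$\alpha$. Then $(\Phi_\alpha a_\alpha)$ is a left F\o lner net whose members are
disjoint from $\Theta_\delta$. Computing the limit along this net gives
$L\le\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-triangles}]
Let $K$ be the Stone--\v Cech compactification of $\Gamma\times\Gamma$, so that
$C(K)=\ell^\infty(\Gamma\times\Gamma)$. The mean $m$ is represented by a unique
regular Borel probability measure $\mu$ on $K$. Left translations extend to
homeomorphisms of $K$, and these preserve $\mu$ by uniqueness. Let $X$ be the
probability algebra of $(K,\mu)$. Let $T^\gamma$ and $S^\gamma$ be induced by
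translation by $(e,\gamma)$ and $(\gamma,e)$ respectively, where $e$ is the
identity of $\Gamma$. Let $E$ be the class of the closure of $\Lambda$. Then
$\mu(E)=m(1_\Lambda)>0$, and
\[
c_f(\gamma)=m\big(1_{\Lambda\cap(e,\gamma)\Lambda\cap(\gamma,\gamma)\Lambda}\big).
\]
By Theorem \ref{thm-roth} and Corollary \ref{cor-syndetic}, this is positive for a
syndetic set of $\gamma$. For such $\gamma$, take a point of the intersection and
write it as $(\gamma\theta,\gamma\zeta)$. Then $(\gamma\theta,\gamma\zeta)$,
$(\gamma\theta,\zeta)$ and $(\theta,\zeta)$ all belong to $\Lambda$.
\end{proof}

\section{Uniform syndeticity for all amenable groups}\label{sec-uniform}

Inequality \eqref{eq-main} contains no constant depending on the group or the
system, so a pigeonhole argument makes it uniform.

\begin{proof}[Proof of Theorem \ref{thm-uniform}]
The $J$ differences $I_{k_j}-I_{k_{j+1}}$ with $0\le j<J$ add up to at most $1$, so
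one of them is at most $1/J$. For this $j$, apply Proposition \ref{prop-main} with
$k=k_j$ and $l=J^2\,2^{k_j}$. We obtain
\[
\ep^2\le k_JL+\frac2J\le k_JL+\frac{\ep^2}2,
\]
and hence $L\ge2\delta$. Every invariant mean $m$ satisfies $m(c_f)=L$. Since
$c_f\le\delta+(1-\delta)1_{\Theta_\delta}$, it follows that
$m(1_{\Theta_\delta})\ge\delta/(1-\delta)$. Taking the infimum over $m$ gives
$\BD_\Gamma(\Theta_\delta)\ge\delta/(1-\delta)>\delta$.
\end{proof}

\end{document}
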